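\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathfrak M}}
\newcommand{\N}{\mathfrak N}
\newcommand{\m}{\mathfrak m}
\newcommand{\h}{\mathbf h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J_\omega^\phi}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dbar}{\bar\partial}

\title{Real Genus One Gromov--Witten Invariants\\ in Every Odd Dimension}
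\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Georgieva and Zinger proved that the real genus~1 Gromov--Witten invariants of sufficiently positive threefolds are signed counts of curves. We prove this in every odd complex dimension $n\ge3$. It holds for all genus~1 regular almost complex structures, such as the standard one on $\PP^n$, and for generic ones on monotone manifolds of minimal Chern number at least $n-2$. This bound is sharp for every odd $n\ge5$. We also prove a genus~1 hyperplane theorem for real complete intersections, with no positivity assumption and no correction term. Their genus~1 invariants are therefore independent of the defining equations and vanish in odd degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

A real Gromov--Witten invariant gives a lower bound for a number of real curves once it is known to count them. In positive genus, the main obstacle comes from the stable maps that contract a subcurve of positive genus. Georgieva and Zinger constructed real invariants of all genera in \cite{GZ1}. They showed in \cite[Theorem~1.5]{GZ3} that these maps do not contribute in genus~1 if the target is a threefold with a genus~1 regular almost complex structure. Niu and Zinger \cite{NZ} then treated generic almost complex structures on threefolds, in all genera. By their formula, lower-genus curves do contribute from genus~2 on.

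Both arguments use the fact that only finitely many rational curves in a threefold satisfy the constraints. In complex dimension $n$, these curves move in families of dimension $n-3$ and can break into many pieces. In the complex theory, they produce the correction terms of \cite{Z2}. We show that the real genus~1 invariants have no such correction in any odd dimension (Theorem~\ref{main}) and that our bound on the Chern numbers cannot be lowered (Theorem~\ref{sharp}). The same method settles in genus~1 the questions on complete intersections left open by \cite[Theorem~1.6]{GZ3}; see Theorem~\ref{hyper}.

\subsection{Gromov--Witten invariants and counts of curves}

Throughout, $(X,\omega,\phi)$ is a compact connected symplectic $2n$-manifold with an anti-symplectic involution and a real orientation in the sense of \cite{GZ1}, and $n\ge3$ is odd. Let $\cJ$ be the space of $\omega$-compatible almost complex structures with $\phi^*J=-J$. For $J\in\cJ$ and $B\in H_2(X;\Z)$, let
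$$\Mb=\Mb_{1,l}(X,B;J)^\phi$$
be the moduli space of stable real genus~1 maps of class $B$ with $l$ conjugate pairs $z_i^\pm$ of marked points. By \cite[Theorem~1.4]{GZ1}, it has a virtual class of dimension $c_1(B)+2l$. Let $\ev\colon\Mb\to X^l$ be the evaluation at the points $z_i^+$. For classes $\mu_i\in H^*(X;\Z)$ of total degree $c_1(B)+2l$, put
\begin{equation}\label{GW}
\GW^\phi_{1,B}(\mu_1,\ldots,\mu_l)=\int_{[\Mb]^\vir}\ev^*(\mu_1\times\cdots\times\mu_l).
\end{equation}
Let $\M^*\subset\Mb$ be the subspace of simple maps with smooth domains. Given pseudocycles $h_i\colon Y_i\to X$ dual to $\mu_i$, denote by $\M^*_\h(J)$ the fiber product of $\ev|_{\M^*}$ with $\h=h_1\times\cdots\times h_l$. We call $(J,\h)$ \textsf{enumerative} if $\M^*_\h(J)$ is finite, is cut out transversely, and has signed cardinality \eqref{GW}.

Following \cite[Definition~1.4]{Z1}, we call $J$ \textsf{genus~1 regular} if the following holds for the nonconstant $J$-holomorphic maps of class $B$ or of smaller area. The linearized operator of every sphere and of every smooth torus is onto. For a sphere, its kernel also surjects onto the values at any two points and onto the holomorphic 1-jets at any one point. For generic $J$, we use instead two topological conditions:
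\begin{enumerate}
\item[(P1)] no spherical class $A$ satisfies $0<2\omega(A)\le\omega(B)$ and $3-n\le c_1(A)<n-3$;
\item[(P2)] no spherical class $A$ satisfies $B=2A$ and $c_1(A)=n-3$.
\end{enumerate}

\begin{thm}\label{main}
Suppose $c_1(B)>0$ and either
\begin{enumerate}
\item[(1)] $J\in\cJ$ is genus~1 regular, or
\item[(2)] conditions (P1) and (P2) hold and $J\in\cJ$ is generic.
\end{enumerate}
Then $(J,\h)$ is enumerative for generic $\h$. In particular, \eqref{GW} is an integer.
\end{thm}

For $n=3$, case (1) is \cite[Theorem~1.5]{GZ3} with conjugate pairs of constraints. Conditions (P1) and (P2) are then vacuous, and case (2) is the genus~1 identity in \cite[Theorem~1.1]{NZ}. We do not consider real point constraints, for which \cite{GZ1} defines invariants only if $n=3$.

\begin{crl}\label{Pn}
Let $n\ge3$ be odd, $\phi$ be the standard conjugation on $\PP^n$, and $H$ be the hyperplane class. Suppose $d\ge1$, $p_i\ge2$, and $2\sum(p_i-1)=d(n+1)$. Then at least $|\GW^\phi_{1,d}(H^{p_1},\ldots,H^{p_l})|$ irreducible real curves of degree $d$ and geometric genus~1 meet $l$ generic complex linear subspaces of codimensions $p_1,\ldots,p_l$.
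\end{crl}

These bounds are given by the graph sum of \cite[Theorem~4.6]{GZ3}.

It is natural to ask whether Theorem~\ref{main}(2) holds for all Fano manifolds, as it does for $n=3$. The answer is no in every higher dimension, already in the borderline case excluded by (P2).

\begin{thm}\label{sharp}
Suppose $n\ge5$, $B=2A$, $c_1(A)=n-3$, and (P1) holds. Suppose also that $A$ is represented by an embedded real sphere which has real points and is holomorphic for some element of $\cJ$. For every $\mu\in H^{2n-4}(X;\Z)$, there are a closed oriented 4-manifold $Y$, nonempty open sets $\mathcal U_\pm\subset\cJ\times C^\infty(Y,X)$ of pairs $(J,h)$ with $h$ dual to $\mu$, and integers $E_+\ne E_-$ with the following property. If $(J,h)\in\mathcal U_\pm$ and $\M^*_h(J)$ is cut out transversely, then it is finite and has signed cardinality $E_\pm$. In particular, one of the sets $\mathcal U_\pm$ contains no enumerative pair.
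\end{thm}

A monotone manifold of minimal Chern number at least $n-2$ satisfies (P1) and (P2) for all $B$ with $c_1(B)>0$. The Fermat quintic hypersurface in $\PP^{n+1}$, with $n\ge5$ odd, has minimal Chern number $n-3$. It contains a real line and is real-orientable by \cite[Proposition~1.4]{GZ3}. The conclusion of Theorem~\ref{main}(2) thus holds for it in every degree $d\ne2$ and fails for $d=2$. In particular, the invariance asserted for complex counts in \cite[Proposition~1.8]{Z1} has no real analogue in that generality.

\subsection{Complete intersections}

Let $X\subset\PP^N$ be a real complete intersection of odd dimension $n\ge3$, cut out by a transverse real section $s$ of $\cL=\bigoplus\cO(a_i)$, with $a_i\ge1$. We impose the conditions of \cite[Proposition~1.4]{GZ3}. For the standard conjugation, they are $\sum a_i\equiv N+1$ mod~2 and $\sum a_i^2\equiv\sum a_i$ mod~4. For the fixed-point-free one, the condition is $\sum a_i\equiv N+1$ mod~4. We give $X$ the real orientation of \cite[Section~2.2]{GZ3}. Adding a homogeneous coordinate, together with the linear equation that sets it to zero, does not change this orientation; see the proof of \cite[Proposition~2.6]{GZ3}. We therefore assume that $N$ is odd.

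Fix $d,l\ge1$ and let $\Mb_X$ and $\Mb_\PP$ be the spaces of real genus~1 degree~$d$ maps to $X$ and $\PP^N$. The spaces of real holomorphic sections of $u^*\cL$ form an orbibundle $\cV$ over the open set $\M^\star\subset\Mb_\PP$ of maps $u$ that contract no genus~1 subcurve. Let $\mathbb T$ be the compact torus of \cite[Section~4.1]{GZ3}, whose action on $\PP^N$ commutes with $\phi$.

\begin{thm}\label{hyper}
The Euler class of $\cV$ extends to a rational $\mathbb T$-equivariant class $\mathbf e$ on $\Mb_\PP$, twisted by the orientation system, which does not depend on $s$ and satisfies
$$\int_{[\Mb_X]^\vir}\prod_{i=1}^l\psi_i^{b_i}\,\ev_i^*H^{p_i}
=\int_{[\Mb_\PP]^\vir}\mathbf e\,\prod_{i=1}^l\psi_i^{b_i}\,\ev_i^*H^{p_i}$$
in the non-equivariant limit, for all $b_i,p_i\ge0$.
\end{thm}

\begin{crl}\label{CI}
The real genus~1 invariants of $X$ with insertions from $\PP^N$ are the same for all transverse real sections $s$. They vanish if $d$ is odd. They are equal to the genus~1 graph sums of \cite[Theorem~4.6]{GZ3} for $(\PP^N,\cL)$.
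\end{crl}

In \cite[Theorem~1.6]{GZ3}, the genus~1 independence for the standard conjugation is proved only for even $d$ and for sections that cut out the same $X$, and the vanishing is conditional. Corollary~\ref{CI} allows the topology of the real locus to change. For Calabi--Yau threefolds, the vanishing and a localization formula were predicted by Walcher \cite{Wa}. The genus~0 prototype of Theorem~\ref{hyper} is \cite[Theorem~3]{PSW}. Its complex counterpart \cite{LZ} concerns the reduced invariants rather than the standard ones. We do not resolve the corresponding questions for $g\ge2$.

\subsection{Outline of the paper}

The obstruction to smoothing a genus~1 curve contracted to a real point $x$ lies in $(\mathbb E^\R)^*\otimes T_xX^\phi$, where $\mathbb E^\R$ is the real Hodge line bundle. This line bundle is trivial on a double cover, and $X^\phi$ has a nowhere zero vector field $V$. In Section~\ref{pert}, we perturb the Cauchy--Riemann equation by their product. A map that contracts a genus~1 curve survives only if $V(x)$ and the tangent vectors of the attached branches are linearly dependent. This condition does not involve the moduli of the contracted curve, so generic constraints exclude it. This gives Theorem~\ref{main} in Section~\ref{enum}. A similar observation is used for one stratum at the end of \cite[Section~3.2]{GZ3}. Theorems~\ref{sharp} and~\ref{hyper} are proved in Sections~\ref{wall} and~\ref{lef}, which are independent of each other.

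The virtual class is that of \cite{GZ1}, constructed as in \cite{FO,LT}. We use only its standard properties. It is a localized Euler class of finite-dimensional reductions and is unchanged when these are stabilized. It pulls back to finite covers and is invariant under homotopies of the inhomogeneous term. It is the fundamental class wherever the moduli space is regular.

\section{A perturbation along a vector field}\label{pert}

\subsection{The equation}

A connected nodal curve $\Sigma$ of genus~1 consists of a \textsf{core} $P$, which is a smooth torus or a cycle of spheres, and of trees of spheres. Fix a conjugation-invariant Hermitian metric on the Hodge line bundle over $\overline{\mathcal M}_{1,1}$, and let $\alpha$ be a section of the dualizing sheaf of $\Sigma$ of norm~1. It vanishes on the trees. On the smooth locus of $P$, it equals $dz$ for local \textsf{flat coordinates} $z$. This makes the smooth locus a flat torus or a union of infinite flat cylinders, with area form $dA$. Since $\overline{\mathcal M}_{1,1}$ is compact, the length of the shortest closed geodesic lies between two universal positive constants.

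Fix a smooth nonnegative conjugation-invariant fiberwise measure on the universal curve over $\overline{\mathcal M}_{1,1}$. We take it to have mass $1/2$ on each fiber and to be supported away from the node and the marked point. Pull it back by the stabilizations of $(\Sigma,z_1^+)$ and $(\Sigma,z_1^-)$ and add the results. We obtain a probability measure $\rho\,dA$ on $P$. The function $\rho$ and each of its derivatives are uniformly bounded in flat coordinates.

For a vector field $V$ on $X$ and $t\ge0$, consider the equation
\begin{equation}\label{eq}
\tfrac12\big(\partial_1u+J\partial_2u\big)=t\rho\,V(u)\ \text{ on }P,\qquad \dbar_Ju=0\ \text{ on the trees},
\end{equation}
where $\partial_1$ and $\partial_2$ are the derivatives in $\operatorname{Re}z$ and $\operatorname{Im}z$. Thus $\dbar_Ju=t\rho\,d\bar z\otimes V$. The right-hand side is an inhomogeneous term as in \cite{RT}, depending smoothly on $(\Sigma,z_1^\pm,\alpha)$. It is compatible with an involution $\sigma$ of $\Sigma$ if $\sigma^*\alpha=\bar\alpha$ and $\phi_*V=V$.

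For $\phi$-invariant $V$, let $\N(tV)$ be the moduli space of stable real solutions $(\Sigma,z_i^\pm,\alpha,u)$ of class $B$. A real curve has two real differentials of norm~1. Thus $\N(0)\to\Mb$ is an unramified double cover, and we orient it by pullback. By homotopy invariance,
\begin{equation}\label{double}
\int_{[\N(tV)]^\vir}\eta=2\int_{[\Mb]^\vir}\eta
\end{equation}
for every product $\eta$ of $\psi$-classes and evaluation classes.

\subsection{Limits with a contracted core}

For points $z,w$ in the smooth locus of $P$, put $\kappa(z,w)=1+1/\mathrm{dist}(z,w)$. The distance between different cylinders is infinite.

\begin{lmm}\label{cauchy}
Let $v\colon P\to\C^n$ be bounded and measurable, and continuous near the nodes of $P$. Suppose the distribution $\m=\partial_{\bar z}v\,dA$ on the smooth locus is a finite measure. Then $\m(P)=0$, and there is $c\in\C^n$ such that
$$|v(z)-c|\le C\int_P\kappa(z,w)\,d|\m|(w)$$
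almost everywhere, with a universal constant $C$.
\end{lmm}

\begin{proof}
Rescale $z$ so that $1$ is a shortest period. Suppose first that $P$ is a cycle. Let $\m_j$ be the restriction of $\m$ to the $j$-th cylinder $\C/\Z$. Since $\partial_{\bar z}\cot\pi z$ is the delta function at $0$, the difference $v-(\cot\pi z)*\m_j$ is holomorphic on this cylinder. Its $L^1$-norms on unit strips are bounded, so it is a constant $c_j$. The values of $v$ at the upper and lower ends are $c_j\mp i\,\m_j(P)$. The upper end of each cylinder is joined to the lower end of the next. Hence $\m(P)=0$ and $|c_j-c_k|\le2|\m|(P)$, which gives the estimate.

Suppose $P=\C/(\Z+\tau\Z)$, with $\operatorname{Im}\tau\ge\sqrt3/2$. Then $\m(P)=0$ by Stokes' theorem. The function
$$K(z)=\lim_{M\to\infty}\sum_{|k|\le M}\cot\pi(z+k\tau)$$
satisfies $K(z+1)=K(z)$ and $K(z+\tau)=K(z)-2i$. Pairing the terms $\pm k$ gives $|K(z)|\le C\kappa(z,0)$ for $|\operatorname{Im}z|\le\operatorname{Im}\tau$, uniformly in $\tau$. Lift $\m$ to a fundamental domain. As $\m(P)=0$, the function $K*\m$ is doubly periodic, and so $v-K*\m$ is constant.
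\end{proof}

Let $u\colon\Sigma\to X$ be a holomorphic map which is constant on the core. Let $G$ be the maximal connected contracted subcurve containing the core, and $x=u(G)$. Let $S_1,\ldots,S_m$ be the other components that meet $G$. Choose a coordinate $\zeta_j$ on the sphere $S_j$ with its pole at $S_j\cap G$. Let $a_j\in T_xX$ be the derivative of $u|_{S_j}$ at this point with respect to $1/\zeta_j$.

\begin{prp}\label{limit}
Let $J_r\to J$ be tame almost complex structures and $V_r\to V$ be vector fields on a symplectic manifold, not necessarily compact, both converging in $C^\infty_{\rm loc}$. Let $u_r\colon\Sigma_r\to X$ solve \eqref{eq} for $(J_r,V_r,t_r)$, with $t_r\to0$. Suppose they converge in the Gromov sense to a map $u$ as above.
\begin{enumerate}
\item[(1)] If $t_r>0$, then $V(x),a_1,\ldots,a_m$ are linearly dependent over $\C$. For $m=0$, this means that $V(x)=0$.
\item[(2)] If $t_r=0$, $\Sigma_r$ is smooth, and $m\ge1$, then $a_1,\ldots,a_m$ are linearly dependent over $\C$.
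\end{enumerate}
\end{prp}

Part (2) is Zinger's theorem \cite[Theorem~1.2]{Z1}; see \cite{Io,DW,ES} for related obstructions. The argument below proves both parts without gluing.

\begin{proof}
For large $L$, let $\Omega=G\cup\bigcup_j\{|\zeta_j|\ge L\}$. Let $\Omega_r\subset\Sigma_r$ be the corresponding region in plumbing coordinates, $P_r$ be the core of $\Sigma_r$, and $W_r=\Omega_r\cap P_r$. We write $o(1)$ for a quantity $q$ with $\lim_{L\to\infty}\limsup_{r\to\infty}|q|=0$. The constants $C$ do not depend on $L$, once $r$ is large in terms of $L$.

\smallskip\noindent\emph{Step 1: the differential near the boundary.}
After passing to a subsequence, the set $I$ of indices $j$ for which the circle $|\zeta_j|=L$ lies in $P_r$ does not depend on $r$. For $j\in I$, this circle bounds a disc in $P_r$, on which the flat coordinate $z$ is univalent. Fix a point of $S_j$ which is not a node and let $c_{j,r}\neq0$ be the value of $dz/d\zeta_j$ there. Then $c_{j,r}\to0$, because the differentials on $\Sigma$ vanish on $S_j$.

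Normalize $z$ to vanish at the chosen point. Normalized univalent functions form a normal family, so the functions $z/c_{j,r}$ subconverge to a univalent function on the complement of the nodes in $S_j$. The limit is a M\"obius transformation. By the maximum principle on the above discs, its pole is at $\zeta_j=\infty$. Thus
\begin{equation}\label{dz}
dz/c_{j,r}\longrightarrow d\zeta_j\qquad\text{on }|\zeta_j|=L.
\end{equation}
Put $\delta_r=t_r+\sum_{j\in I}|c_{j,r}|$. This number is positive in both cases and does not depend on $L$.

\smallskip\noindent\emph{Step 2: an integral estimate.}
We claim that
\begin{equation}\label{small}
\sup_w\int_{W_r}\kappa(z,w)\,|du_r(z)|\,dA(z)=o(1).
\end{equation}
Let $\iota$ be a holomorphic embedding of the disc of radius~2 into the smooth locus of $P_r$. Let $\lambda=|\iota'(0)|$ and let $b$ be the supremum of $|d(u_r\circ\iota)|$ on the unit disc $\mathbb D$. By Koebe's theorems, $\lambda\le C$ and $|\iota'|$ is comparable to $\lambda$ on $\mathbb D$. Hence $|du_r|\le Cb/\lambda$ on $\iota(\mathbb D)$, a set of area at most $C\lambda^2$. The integral of $\kappa(\cdot,w)$ over such a set is at most $C\lambda$. Thus $\iota(\mathbb D)$ contributes at most $Cb$ to \eqref{small}, and it suffices to cover $W_r$ by such discs with $\sum b=o(1)$.

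Remove the necks of radius $1/L$ around the nodes of $\Sigma$ lying on $G$. The rest of $W_r$ is covered by a number of discs independent of $r$, and $b\to0$ for each of them. A neck is a cylinder or a pair of half-cylinders, and the energy of $u_r$ on a slightly larger neck is $o(1)$. By the exponential decay of holomorphic cylinders of small energy \cite[Lemma~4.7.3]{MS}, we have $|du_r|\le o(1)e^{-\epsilon\ell}$ in the cylindrical metric. Here $\epsilon>0$ is fixed and $\ell$ is the distance to the boundary of the neck. On the necks that meet the support of $\rho$, the coordinate $z$ is single-valued, and we apply this estimate to the pseudoholomorphic graph $(z,u_r)$. Covering each neck by discs of unit size and summing a geometric series, we obtain \eqref{small}.

\smallskip\noindent\emph{Step 3: the linear relation.}
For large $L$ and $r$, the set $u_r(\Omega_r)$ lies in a fixed chart around $x$. Let $x_r$ be the mean of $u_r$, with respect to $dA$, over a fixed small disc in the core of $\Sigma$ away from the nodes. Make the chart a complex vector space using $J_r(x_r)$. Put $v_r=u_r-x_r$ on $W_r$ and $v_r=0$ on $P_r-W_r$. In the interior of $W_r$,
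\begin{equation}\label{dv}
\partial_{\bar z}v_r=t_r\rho\,V_r(u_r)+O\big(|v_r|\,|du_r|\big).
\end{equation}
The rest of the measure $\m_r=\partial_{\bar z}v_r\,dA$ is $v_r\,dz/2i$ on the circles $|\zeta_j|=L$ with $j\in I$. On these circles, $v_r$ converges to $a_j/\zeta_j+O(L^{-2})$. By \eqref{dz}, the $j$-th circle has mass $\pi c_{j,r}(a_j+o(1))$ and total variation at most $C|c_{j,r}|$.

The number $Q_r=\int_{W_r}|v_r|\,|du_r|\,dA$ is finite by \eqref{small}, and $|\m_r|(P_r)\le C(\delta_r+Q_r)$. Since $v_r$ has mean zero on a disc of area bounded below, the estimate of Lemma~\ref{cauchy} holds for $v_r$ with $c=0$ and a larger constant. Multiply it by $|du_r|$, integrate over $W_r$, and use \eqref{small}. This gives $Q_r\le o(1)(\delta_r+Q_r)$, and so $Q_r=o(1)\delta_r$.

The area of $P_r-W_r$ tends to zero, so $\int_{W_r}\rho\,V_r(u_r)\,dA=V(x)+o(1)$. By \eqref{dv}, the identity $\m_r(P_r)=0$ now reads
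$$t_rV(x)+\pi\sum_{j\in I}c_{j,r}a_j=o(1)\,\delta_r.$$
Pass to a subsequence along which $(t_r,(c_{j,r})_j)/\delta_r$ converges. Its limit is nonzero and provides the required relation.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{enum}

Since $X^\phi$ has odd dimension, it has a nowhere zero vector field. We extend it to a $\phi$-invariant vector field $V$ on $X$, fixed throughout this section.

\subsection{Dimension counts}

A \textsf{configuration} consists of
\begin{itemize}
\item a closed smooth Riemann surface $S$, possibly disconnected, with an anti-holomorphic involution;
\item a real $J$-holomorphic map $v\colon S\to X$ which is nonconstant on every component;
\item a conjugation-invariant collection of disjoint finite subsets of $S$, called \textsf{clusters}, on each of which $v$ is constant.
\end{itemize}
It is \textsf{simple} if its components are somewhere injective and have distinct images. It is \textsf{connected} if $S$ becomes connected when the clusters are collapsed. If the components have genera $g_i$ and the clusters have sizes $b_p$, put
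$$\gamma=1+\sum_i(g_i-1)+\sum_p(b_p-1).$$
For a connected configuration, $\gamma\ge\sum g_i$. The expected real dimension of the space of configurations of a fixed topological type is
\begin{equation}\label{dim}
\begin{split}
&c_1(v_*[S])+(n-3)\sum_i(1-g_i)+\sum_p\big(b_p-n(b_p-1)\big)\\
&\qquad=c_1(v_*[S])+(n-3)(1-\gamma)-\sum_p(2b_p-3).
\end{split}
\end{equation}

\begin{lmm}\label{trans}
The following configurations form orbifolds of dimension \eqref{dim}:
\begin{enumerate}
\item[(a)] the simple ones, if $J\in\cJ$ is generic;
\item[(b)] the connected ones with $\gamma\le1$, of class $B$ or of smaller area, if $J$ is genus~1 regular.
\end{enumerate}
In either case, consider the connected ones with $\gamma=0$ and a distinguished invariant cluster of size $m$. Let $x$ be its image and $a_1,\ldots,a_m$ be the derivatives of $v$ at its points. The locus where $V(x),a_1,\ldots,a_m$ are dependent over $\C$ is a finite union of suborbifolds of codimension at least $n-m$.
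\end{lmm}

\begin{proof}
On the universal space of simple complex maps, the evaluation of holomorphic 1-jets at distinct points is a submersion; see \cite[Section~6]{CM} and \cite{Oh}. It is enough to vary $J$ near one injective point of each component. At a real configuration, the linearized operator and the jet evaluation commute with the involutions. An equivariant linear surjection remains surjective on the invariant subspaces. The Sard--Smale theorem thus gives (a), along with transversality to any fixed countable collection of submanifolds of real jets.

In (b), order the components so that each meets the previous ones in a single cluster, except for at most one sphere that closes a cycle. If there is a torus, put it first. The cluster conditions are then transverse by the surjectivity of the evaluations at one and two points. For the last claim, put first the $m$ spheres through the distinguished cluster. They are distinct because $\gamma=0$, so their 1-jets at the cluster vary independently.

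The derivatives at an invariant cluster define a map $\C^m\to T_xX$ which commutes with the conjugations. It is the complexification of a map $\R^m\to T_xX^\phi$. The vectors in the statement are dependent exactly when the induced map $\R^m\to T_xX^\phi/\R V(x)$ is not injective. The non-injective maps $\R^m\to\R^{n-1}$ form a finite union of submanifolds of codimension at least $n-m$.
\end{proof}

Let $\cZ\subset\Mb$ consist of the maps that are nonconstant on the core and of the remaining maps for which $V(x),a_1,\ldots,a_m$ are dependent. Let $\cD\subset\Mb$ consist of the maps whose image cycle is twice an irreducible rational curve of Chern number $n-3$. We call a subset of $\Mb$ \textsf{negligible} if its image under $\ev$ is covered by countably many smooth maps from manifolds of dimension less than $c_1(B)+2l$. This is the case if its elements have the same images in $X$ as configurations from families of dimension less than $c_1(B)$.

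\begin{lmm}\label{negl}
Suppose $c_1(B)>0$. If $J$ is genus~1 regular, or if (P1) holds and $J$ is generic, then $\cZ-(\M^*\cup\cD)$ is negligible.
\end{lmm}

\begin{proof}
A stable map $u$ determines a connected configuration. Its surface is the normalization of the non-contracted components. Its clusters come from the nodes between such components and from the maximal connected contracted subcurves. We discard the one-point clusters, except for one coming from a contracted core. Suppose first that this configuration is simple or that $J$ is regular.

If the core is contracted, then $\gamma=0$ and the core gives an invariant cluster of size $m\ge1$. By Lemma~\ref{trans}, the configurations coming from $\cZ$ have dimension at most
\begin{equation}\label{key}
c_1(B)+(n-3)-(2m-3)-(n-m)=c_1(B)-m<c_1(B).
\end{equation}
If the core is not contracted, then $\gamma=1$. The dimension \eqref{dim} is less than $c_1(B)$ unless there are no clusters, i.e.\ unless $u$ is a smooth torus with contracted trees attached. Such a tree carries at least two marked points. These determine the same point of the torus, which is a condition of positive codimension.

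This leaves the maps from smooth tori. If $J$ is regular, such a map may be a $k$-fold cover, with $k\ge2$, of a simple real curve of class $A$. The simple tori have dimension $c_1(A)<c_1(B)$. For a sphere, the surjectivity of the two-point evaluation gives $c_1(A)\ge n$. The spheres thus have dimension $c_1(A)+n-3<kc_1(A)=c_1(B)$. This completes the regular case.

Suppose now that $J$ is generic and the configuration of $u$ is not simple. Write the image cycle as a sum of distinct simple curves of classes $A_i$ with multiplicities $k_i$, not all equal to~1. Their genera are at most~1. They form a simple connected configuration, whose clusters are the preimages of those images of nodes that lie on two or more of the curves. Its dimension is
\begin{equation}\label{mult}
c_1(B)+\Big((n-3)(1-\gamma)-\sum_i(k_i-1)c_1(A_i)\Big)-\sum_p(2b_p-3),\qquad b_p\ge2.
\end{equation}
Apply Lemma~\ref{trans}(a) to one of the curves, together with its conjugate if it is not real. This gives $c_1(A_i)\ge0$ for a torus and $c_1(A_i)\ge3-n$ for a sphere. By (P1), every sphere with $k_i\ge2$ then has $c_1(A_i)\ge n-3$. If there is no such sphere, then there is a torus and $\gamma\ge1$. In both cases, the large bracket in \eqref{mult} is nonpositive.

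Therefore \eqref{mult} is less than $c_1(B)$ unless there is a single curve and the bracket vanishes. Since $c_1(B)>0$, the curve is then a sphere with $(k_1-1)c_1(A_1)=n-3$. This forces $k_1=2$ and $u\in\cD$.
\end{proof}

\subsection{The perturbed count}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\cD$ is empty, by (P2) in case (2) and because spheres have Chern number at least $n$ in case (1). Compose each $h_i$ with a generic element of a finite-dimensional family of diffeomorphisms that moves every point in all directions. Let $K\subset X^l$ be the closure of the image of $\h$. By Sard's theorem and Lemma~\ref{negl},
\begin{equation}\label{good}
\cZ\cap\ev^{-1}(K)\subset\M^*.
\end{equation}
Moreover, $\ev|_{\M^*}$ is transverse to $\h$ and misses its limit set. Thus $\M^*_\h(J)$ is discrete. By Proposition~\ref{limit}(2), every limit of its elements lies in \eqref{good}. It is therefore finite. Let $E$ be its signed cardinality.

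Since $c_1(B)>0$, we have $l\ge1$ and $\N(tV)$ is defined. Suppose $t_r\to0$, $t_r>0$, and $u_r\in\N(t_rV)\cap\ev^{-1}(K)$. By Gromov compactness and Proposition~\ref{limit}(1), a subsequence converges to a lift of an element of \eqref{good}. The constrained equation is regular there. For small $t>0$, the implicit function theorem thus gives exactly two constrained solutions for each element of $\M^*_\h(J)$, one for each $\alpha$, and there are no others. Both are regular and have the sign of that element. By \eqref{double}, twice the number \eqref{GW} equals $2E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Pn}]
The standard complex structure is genus~1 regular \cite[Section~1.2]{Z1}, and we can move the subspaces $\Lambda_i$ by projective transformations. It remains to check that no curve is counted twice. The manifold of tuples $(u,(\Lambda_i)_i)$ with $u\in\M^*$ and $u(z_i^+)\in\Lambda_i$ has the same dimension as the space of tuples $(\Lambda_i)_i$. Since $u$ is simple and $p_i\ge2$, the subset where $u^{-1}(\Lambda_i)\ne\{z_i^+\}$ for some $i$ has measure zero. So does its image in the space of tuples $(\Lambda_i)_i$.
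\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{wall}

We construct a wall in $\cJ$ at which simple tori branch off from double covers of a sphere. Bifurcations from multiple covers were studied by Taubes \cite{Ta} and, in Calabi--Yau threefolds, by Bai and Swaminathan \cite{BS}; see also \cite{We}. We borrow the normal rescaling from \cite{Ta,IP} and the transversality argument for twisted operators from \cite{Ef}.

\subsection{Twisted normal operators}

Let $R\subset X$ be an embedded real holomorphic sphere of Chern number $n-3$. Its normal bundle $\cN$ has rank $n-1$ and degree $n-5$. Let $D=D'+D''$ be its normal operator, split into complex-linear and antilinear parts. All operators in this section act on real sections.

Identify $TR$ with $\cO(2)$. A nonzero real section $f$ of $\cO(4)$ defines a real double cover $C_f=\{y^2=f\}$ of $R$, of arithmetic genus~1. Up to positive multiples, these sections form a sphere $S^4$. Writing the anti-invariant sections of $\cN$ over $C_f$ as $y\xi$, we obtain the operator
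$$D_f=y^{-1}Dy=D'+\frac{|f|}{f}D''$$
on the $W^{1,4}$-sections $\xi$ of $\cN(-2)$. Its index is $(n-5)-2(n-1)+(n-1)=-4$. Stratify $S^4$ by the multiplicities of the roots. Locally on a stratum, the roots can be moved to fixed positions by real diffeomorphisms that are holomorphic near them. This makes the family $D_f$ smooth on each stratum.

Let $Y\subset X$ be a 4-dimensional submanifold disjoint from $\phi(Y)$. We call $R$ \textsf{rigid} if it meets $Y$ at a single point $p$, the space $T_pY$ projects injectively onto a subspace $\Lambda\subset\cN_p$, the operator $D$ is onto, and the evaluation $\ker D\to\cN_p/\Lambda$ is an isomorphism. A rigid sphere persists uniquely under small changes of $J$ and $Y$.

Let $\cZ_0\subset\Mb$ be defined like $\cZ$, but with the condition that $a_1,\ldots,a_m$ be dependent. From now on, $l=1$ and $R$ is the sphere of Theorem~\ref{sharp}. We fix a non-real point $p\in R$.

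\begin{lmm}\label{setup}
There are an embedding $h_0\colon Y\to X$ dual to $\mu$ and a smooth family $J_\tau\in\cJ$, for $\tau$ near $0$, such that $R$ is $J_\tau$-holomorphic and the following hold.
\begin{enumerate}
\item[(1)] For $J_0$, the sphere $R$ is rigid and meets $Y$ at $p$. The operator $D_f$ fails to be injective for an odd number of points $f_1,\ldots,f_k\in S^4$.
\item[(2)] Each $f_i$ has simple roots, $f_i(p)\ne0$, and $\dim\ker D_{f_i}=1$. The derivative of the family of operators in $(\tau,f)$ induces an isomorphism
$$\R\oplus T_{f_i}S^4\longrightarrow\operatorname{Hom}(\ker D_{f_i},\operatorname{cok}D_{f_i}).$$
\item[(3)] Every other simple real $J_0$-holomorphic sphere $R'$ with $2[R']=B$ that meets $Y$ is embedded and rigid, and all of its operators $D_f$ are injective.
\item[(4)] The space $\M^*_{h_0}(J_0)$ is cut out transversely, and $\cZ_0\cap\ev^{-1}(Y)\subset\M^*\cup\cD$ for $J_0$.
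\end{enumerate}
\end{lmm}

\begin{proof}
Replacing $J$ by a structure $J'$ that agrees with it along $R$ adds to $D\xi$ the normal part of $\frac12\nabla_\xi(J'-J)\circ J|_{TR}$. The $\operatorname{Hom}(TR,\cN)$-block of a variation of a compatible structure is an arbitrary antilinear map. Hence every real Cauchy--Riemann operator on $\cN$ is the normal operator for some element of $\cJ$, and this can be arranged smoothly in families.

Since $R$ has real points, smooth complex bundles with conjugation over $R$ are classified by rank and degree \cite[Proposition~4.1]{BHH}. We can thus identify
$$\cN=\cO(2)\oplus\cN_1,\qquad \cN_1=\cO(-1)^{\oplus2}\oplus\cO\oplus\cO(1)^{\oplus(n-5)}.$$
The real part of $H^1(\cN_1(-2))$ is $\R^5$, and $H^0(\cN_1(-2))=0$. Consider the operators
$$D_\tau(\xi_0,\xi_1)=\big(\dbar\xi_0,\ \dbar\xi_1+\beta\bar\xi_0+\tau\theta\xi_0\big),$$
where $\beta$ and $\theta$ are real $(0,1)$-forms with values in the appropriate bundles. They are onto because $H^1(\cN)=0$. The first component of an element of $\ker D_{\tau,f}$ is a real constant, and it determines the second. Thus this kernel has dimension at most~1, and it is nonzero exactly when
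\begin{equation}\label{Psi}
\Psi(f)+\tau[\theta]=0\in\R^5,\qquad\text{where}\quad\Psi(f)=\Big[\frac{|f|}{f}\beta\Big].
\end{equation}

The map $\Psi\colon S^4\to\R^5$ is continuous, smooth on each stratum, and odd. For each $f$, the linear map $\beta\mapsto\Psi(f)$ is onto. By compactness, one finite-dimensional space of forms $\beta$ has this property for all $f$. By Sard's theorem, $\Psi$ has no zeros for a generic $\beta$ in this space. By Borsuk's theorem, $\Psi/|\Psi|$ then has odd degree.

Choose $\theta$ so that the direction of $-[\theta]$ is a regular value of $\Psi/|\Psi|$, attained only at sections $f$ with simple roots and $f(p)\ne0$. Then \eqref{Psi} has an odd number of solutions $(\tau,f)$ with $\tau>0$, and all of them are nondegenerate. Some $\tau_0>0$ therefore occurs in an odd number of them. We shift the parameter so that $\tau_0$ becomes $0$ and realize the operators by structures $J_\tau$. This gives (2) and the second sentence of (1).

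Let $q$ be a nonzero real section of $\cO(2)$ vanishing at $p$ and $\phi(p)$. If $\xi\in\ker D$ vanishes at $p$, then $\xi/q\in\ker D_{q^2}$. This kernel is zero because $q^2$ has double roots. Thus the $(2n-6)$-dimensional space $\ker D$ injects into $\cN_p$. Let $\Lambda$ be a complement; it has dimension~4. By Thom's theorem and general position, $\mu$ is dual to an embedded closed oriented 4-manifold $Y$ disjoint from $\phi(Y)$. We can arrange that $Y\cap R=\{p\}$ and that $T_pY$ projects onto $\Lambda$. This completes (1).

Now perturb $J_0$ generically on $X-R$, keeping its jet along $R$, and adjust the family $J_\tau$ accordingly. The argument of Lemma~\ref{trans} applies to all components other than $R$, and also to the condition of meeting $Y$. In a simple configuration containing $R$, we impose this condition on $R$, which is rigid. Each cluster has at most one point on $R$, and the derivative there is nonzero. The cluster conditions and the rank conditions on $a_1,\ldots,a_m$ are therefore made transverse by the other components. The dimension counts of Lemma~\ref{negl} now give (4). The same transversality shows that the spheres $R'$ in (3) are embedded and rigid.

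Finally, consider the tuples $(J,R',f,\xi)$ with $f$ in a fixed stratum and $0\ne\xi\in\ker D_f$. By unique continuation, $\xi$ and any nonzero element of the cokernel are nonzero on dense open sets. By the first paragraph, $D''$ can be varied arbitrarily on a small disc in $R'-R$ and its conjugate, without moving $R'$. These variations span the cokernel, so the tuples are cut out transversely. For generic $J$, they form a manifold of dimension at most $4-4=0$. As $\xi$ can be rescaled, this manifold is empty. This proves (3).
\end{proof}

\subsection{Limits of simple tori}

Let $u_i\colon C_{f_i}\to R$ be the double cover, with $z_1^+$ lying over $p$. The two choices of $z_1^+$ give isomorphic stable maps, and these have no nontrivial automorphisms.

\begin{lmm}\label{rescale}
Suppose $(J^r,h^r)\to(J_0,h_0)$ and a sequence of maps $u^r\in\M^*_{h^r}(J^r)$ converges to an element of $\cD$. Then the limit is one of the maps $u_i$.
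\end{lmm}

\begin{proof}
By Lemma~\ref{setup}, the image of the limit is a rigid sphere $R'$, possibly equal to $R$. We use the notation $\cN,D,\Lambda$ for $R'$ and let $p'$ be its point on $Y$. After applying $\phi$-equivariant diffeomorphisms that converge to the identity, we can assume that $R'$ is $J^r$-holomorphic and meets $h^r$ at $p'$.

Identify a neighborhood of $R'$ equivariantly with a neighborhood of the zero section of $\cN$. Let $\epsilon_r>0$ be the maximal norm attained by $u^r$, and dilate the fibers by $1/\epsilon_r$. The dilated constraints converge to $\Lambda\subset\cN_{p'}$. The dilated structures converge to the linear almost complex structure on $\cN$ defined by $D$. Its holomorphic curves are the pairs $(\pi,\zeta)$, with $\pi$ a holomorphic map to $R'$ and $\zeta\in\ker\pi^*D$. On a disc bundle, it is tamed by the sum of a closed fiberwise positive 2-form and a large multiple of an area form of $R'$.

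The dilated maps thus subconverge to a real stable map $(\pi,\zeta)$ with $\deg\pi=2$, $\max|\zeta|=1$, and $z_1^+$ mapped into $\Lambda$. The components contracted by $\pi$ are contracted by $(\pi,\zeta)$. The degree of $\pi$ on the core cannot be~1. Proposition~\ref{limit}(2) therefore leaves three possibilities.
\begin{enumerate}
\item[(a)] The core has degree~2. After its contracted components are collapsed, it is a curve $C_f$ such that $f$ has at most double roots.
\item[(b)] The core is contracted and $m=1$. There is one non-contracted sphere, and $d(\pi,\zeta)$ vanishes at its attaching point. This sphere is the normalization of a curve $C_f$ such that $f$ has a triple root below this point.
\item[(c)] The core is contracted and $m=2$. There are two sections with the same 1-jet at a point. Their domains form the normalization of a curve $C_f$ such that $f$ has a quadruple root at this point.
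\end{enumerate}
In each case, the involution descends to $C_f$, so we can take $y$ and $f$ to be real.

Let $\zeta^-$ be the anti-invariant part of $\zeta$ on the normalization of $C_f$. It vanishes over the simple and double roots, where $y$ vanishes to first order. In (b), it is odd and has zero derivative over the triple root, so it vanishes to third order, as does $y$. In (c), it vanishes to second order, as does $y$. Hence $\xi=\zeta^-/y$ is a bounded section of $\cN(-2)$. It satisfies $D_f\xi=0$ away from the roots, and thus everywhere.

If $\xi=0$, then $\zeta$ descends to an element of $\ker D$ whose value at $p'$ lies in $\Lambda$. Rigidity gives $\zeta=0$, a contradiction. Thus $\ker D_f\ne0$. By Lemma~\ref{setup}, $R'=R$ and $f=f_i$ for some $i$. We are then in case (a), with a smooth core. There are no contracted trees, since $z_1^+$ and $z_1^-$ have different images. The original sequence therefore converges to $\pi=u_i$.
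\end{proof}

\subsection{Crossing the wall}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the linearization of the constrained problem at $u_i$. The part tangent to $R$ is unobstructed. The invariant part of the normal operator has the same kernel and index as $D$, so it is onto. Since $R$ is rigid and $p$ is not a branch point, the constraint eliminates $\ker D$ and the motion of the marked point. The kernel is thus an extension of $\ker D_{f_i}$ by $T_{f_i}S^4$, and the cokernel is $\operatorname{cok}D_{f_i}=\R^5$.

For $(J,h)$ near $(J_0,h_0)$, the constrained maps near $u_i$ are therefore the zeros of a smooth map
$$F_{J,h}(f,\varrho)\in\R^5,\qquad (f,\varrho)\in S^4\times\R\ \text{ near }(f_i,0).$$
We choose the coordinates so that $\varrho=0$ parametrizes the double covers of the continuation of $R$. Then $F_{J,h}=\varrho\,\Phi_{J,h}$ for a smooth map $\Phi_{J,h}$. A multiply covered map near $u_i$ has a deck involution near that of $u_i$, so it is one of these covers. Thus the simple maps are the zeros of $\Phi_{J,h}$ with $\varrho\ne0$.

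Write $\Phi_\tau=\Phi_{J_\tau,h_0}$. The vector $\Phi_\tau(f,0)$ is the finite-dimensional reduction of the linearized operator at the cover $C_f$. By Lemma~\ref{setup}(2), the map $(\tau,f)\mapsto\Phi_\tau(f,0)$ has a nondegenerate zero at $(0,f_i)$. By Lemma~\ref{setup}(4), the zeros of $\Phi_0$ with $\varrho\ne0$ are isolated. We can thus choose a small ball $\mathbb B_i$ centered at $(f_i,0)$ with no zeros of $\Phi_0$ on its boundary.

For small $\tau\ne0$, the map $\Phi_\tau$ has no zeros on the boundaries of the half-balls $\mathbb B_i\cap\{\pm\varrho\ge0\}$. Let $d_\pm(\tau)$ be its degrees on them. The sum $d_++d_-$ does not depend on $\tau$. As $\tau$ passes through $0$, the family has exactly one zero on the common face $\varrho=0$, and this zero is nondegenerate. So $d_+$ changes by $\pm1$.

The orientations of the moduli space and of $Y$ orient the determinant line over the connected chart $\mathbb B_i$. Up to one overall sign, the sign of a regular zero is therefore that of
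$$\det dF_{J,h}=\varrho^5\det d\Phi_{J,h}.$$
For $(J,h)$ near $(J_\tau,h_0)$, the signed number of simple maps in $\mathbb B_i$ is thus $\pm(d_+(\tau)-d_-(\tau))$ whenever they are regular. This number changes by $\pm2$ as $\tau$ passes through $0$.

By Proposition~\ref{limit}(2) and Lemmas~\ref{setup}(4) and~\ref{rescale}, the elements of $\M^*_{h_0}(J_0)$ outside the balls form a finite set. They are regular, and their continuations are the only elements of $\M^*_h(J)$ outside the balls for $(J,h)$ near $(J_0,h_0)$. Take $\mathcal U_\pm$ to be small neighborhoods of $(J_{\pm\tau},h_0)$ for a small $\tau>0$. The number of balls is odd, so $E_+-E_-\equiv2$ mod~4.
\end{proof}

\section{Proof of Theorem~\ref{hyper}}\label{lef}

\subsection{Vanishing of cokernels}

Let $\mathcal F$ be $\cL$ or $T\PP^N$, with the Chern connection $\nabla$ of a conjugation-invariant metric. For $T\PP^N$, we take the Fubini--Study metric. Consider a $\phi$-invariant vector field $V$ on $\PP^N$ and an $\R$-linear endomorphism $\Theta$ of $\mathcal F$ that commutes with the conjugation. We call $(V,\Theta)$ \textsf{admissible} if $\Theta$ is invertible at every real zero of $V$. For a map $u$ to $\PP^N$ whose domain is equipped with $z_1^\pm$ and $\alpha$, put
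$$D_u\zeta=\nabla^{0,1}\zeta-t\rho\,d\bar z\otimes\Theta\zeta,\qquad\zeta\in\Gamma(u^*\mathcal F).$$
We write $\N_X$ and $\N_\PP$ for the spaces $\N$ with targets $X$ and $\PP^N$.

\begin{lmm}\label{onto}
Given a compact family of admissible pairs $(V,\Theta)$, the operator $D_u$ is onto for all sufficiently small $t>0$, all pairs in the family, and all $u\in\N_\PP(tV)$.
\end{lmm}

\begin{proof}
It suffices to prove surjectivity on all sections, as it then passes to the real ones. By Serre duality, an element of the cokernel is a section of $\omega_\Sigma\otimes u^*\mathcal F^*$ that solves the adjoint equation. On a tree, $u$ is holomorphic and $u^*\mathcal F$ is globally generated. The section therefore vanishes on the trees and has no poles at their attaching points. On the core, it equals $q\alpha$, where $q$ is a section of $u^*\mathcal F^*$, continuous at the nodes, with
$$\nabla_{\bar z}q=-t\rho\,\Theta^*q.$$
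Thus $(u,q)$ solves \eqref{eq} on the core, with the total space of $\mathcal F^*$ as the target. The vector field $\widetilde V$ in this equation has horizontal part $V$ and vertical part $-\Theta^*q$.

Suppose there are such solutions $(u_r,q_r)$ with $t_r\to0$ and $\max|q_r|=1$. We can assume that the pairs $(V_r,\Theta_r)$ converge to $(V,\Theta)$. Extend the solutions from the cores by constants over the trees. The disc bundles of $\mathcal F^*$ are K\"ahler and the degrees are bounded, so a subsequence converges to a connected holomorphic curve not contained in the zero section. Since $\mathcal F$ is ample, every nonconstant irreducible compact curve in $\mathcal F^*$ lies in the zero section. The limit is therefore a constant $(x,q)$ with $q\ne0$. The point $x$ is real because the maps $u_r$ are real. By Proposition~\ref{limit}(1) with $m=0$, we have $\widetilde V(x,q)=0$. Hence $V(x)=0$ and $\Theta^*q=0$, contrary to admissibility.
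\end{proof}

For $\mathcal F=\cL$ and small $t>0$, the real kernels of the operators $D_u$ thus form an orbibundle $\cV_{V,\Theta}$ over the whole of $\N_\PP(tV)$. Since surjectivity is an open condition, it extends over the finite-dimensional reductions near this space.

We orient its Euler class as in \cite[Sections~4 and~5.4]{GZ3}. We recall the procedure to show that it does not involve $s$. For any real map $u$ to $\PP^N$, there is a real bundle surjection $u^*T\PP^N\to u^*\cL$, unique up to homotopy. Indeed, the non-surjective homomorphisms have real codimension $n+1\ge4$ over the real points and $2(n+1)$ elsewhere. The construction of \cite[Section~2.2]{GZ3} uses only such a surjection and the Euler sequence. It thus gives a real orientation on the kernel. The orienting procedure of \cite{GZ1}, applied to this kernel, identifies the orientation system of the index of $u^*\cL$ with that of the moduli space of maps to $\PP^N$. For maps to $X$, the surjection can be taken to be $\nabla s$, and the identification then induces the given orientation of $\Mb_X$.

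\subsection{The hyperplane property}

\begin{lmm}\label{field}
There is an admissible pair $(V,\Theta)$ for $\cL$ such that $V$ has no real zeros, $V$ is tangent to $X$, and $\nabla_Vs=\Theta s$.
\end{lmm}

\begin{proof}
If $\phi$ has no fixed points, take $V=0$ and $\Theta=0$. Otherwise, choose a nowhere zero vector field on the odd-dimensional manifold $X^\phi$. Extend it to $\R\PP^N$ with isolated zeros. Unless $X=\PP^N$, the codimension $N-n$ is at least~2, so the complement of $X^\phi$ is connected. Since $N$ is odd, the indices of the zeros add up to $0$. They can therefore be cancelled in this complement.

Near $X^\phi$, the submanifolds $X$ and $\R\PP^N$ look like $\C^n$ and $\R^N$ in $\C^N$. The vector field thus extends to one on $\PP^N$ which is tangent to $X$, and we average it over $\phi$. The section $\nabla_Vs$ vanishes along the transverse zero set of $s$. By Hadamard's lemma, it equals $\Theta s$ for an $\R$-linear endomorphism $\Theta$, which we also average.
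\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Let $\eta$ be the integrand on the left-hand side and $(V,\Theta)$ be as in Lemma~\ref{field}. The linearization of \eqref{eq} in $\PP^N$ is the operator $D_u$ for $T\PP^N$ and the pair $(V,\nabla V)$. By Lemma~\ref{onto}, $\N_\PP(tV)$ is regular for small $t>0$. Since $s$ is holomorphic and $\nabla_Vs=\Theta s$, every map $u$ satisfies
\begin{equation}\label{chain}
D_u(s\circ u)=\nabla s\big(\dbar u-t\rho\,d\bar z\otimes V\big).
\end{equation}
Thus $u\mapsto s\circ u$ is a section of $\cV_{V,\Theta}$ with zero set $\N_X(tV)$. We claim that
\begin{equation}\label{euler}
\int_{[\N_X(tV)]^\vir}\eta=\int_{[\N_\PP(tV)]}e(\cV_{V,\Theta})\,\eta.
\end{equation}

The argument is the usual one for the genus~0 hyperplane property. A finite-dimensional reduction for $\N_X(tV)$ is given by a space $O$ of real inhomogeneous terms $\nu=\sum\beta_i\otimes W_i$. Here $\beta_i$ are $(0,1)$-forms on the domain and $W_i$ are vector fields on $X$. Extend each $W_i$ to $\PP^N$ and choose $\Theta_i$ with $\nabla_{W_i}s=\Theta_is$, compatibly with the conjugations. If we add $\nu$ to the equation and subtract $\sum\beta_i\otimes\Theta_i$ from $D_u$, the identity \eqref{chain} persists. Let $U_X\subset U_\PP$ be the spaces of solutions $(u,\nu)$ with small $\nu$, for the two targets.

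The section $s\circ u$ of the bundle $\ker D$ over $U_\PP$ has zero set $U_X$. Differentiating \eqref{chain} gives a short exact sequence of linearized operators for $U_X$, $U_\PP$, and $\cL$. The first of them is onto, so this section is transverse. The section $\nu$ of the trivial bundle $O$ cuts out $\N_\PP(tV)$, and it is transverse because this space is regular. Therefore
$$\big(U_\PP,\ O\oplus\ker D,\ (\nu,s\circ u)\big)$$
is a common stabilization of $(U_X,O,\nu)$ and of an open part of $(\N_\PP(tV),\cV_{V,\Theta},s\circ u)$. The construction is additive in $O$, so it is compatible with changes of reduction. The orientations agree by the discussion after Lemma~\ref{onto}. This proves \eqref{euler}.

The straight segments from $(V,\Theta)$ to $(V,\mathrm{Id})$ and from $(V,\mathrm{Id})$ to $(0,\mathrm{Id})$ consist of admissible pairs. Choose $t$ so that Lemma~\ref{onto} applies to all of them. The kernels then form an orbibundle over the entire homotopy. By \eqref{double}, \eqref{euler}, and homotopy invariance,
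$$2\int_{[\Mb_X]^\vir}\eta=\int_{[\N_\PP(0)]^\vir}e(\cV_{0,\mathrm{Id}})\,\eta.$$
The bundle $\cV_{0,\mathrm{Id}}$ is $\mathbb T$-equivariant. Its definition does not involve $s$, and its isomorphism class is the same for all small $t>0$. Let $\mathbf e$ be one half of the transfer of its equivariant Euler class under the double cover $\N_\PP(0)\to\Mb_\PP$. This class satisfies the required identity.

For the pair $(0,\mathrm{Id})$, the operator $D_u$ is the Dolbeault operator of $u^*\cL$ twisted by a line bundle of degree zero on every component. If $u$ is nonconstant on the core, it is onto for all $t\ge0$. Letting $t$ go to $0$, we see that $\mathbf e$ restricts to the Euler class of $\cV$ over $\M^\star$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CI}]
The first claim is immediate from Theorem~\ref{hyper}; the case $l=0$ follows from the divisor relation. For the standard conjugation, negating a homogeneous coordinate replaces $s$ by another transverse real section. By \cite[Section~2.3]{GZ3}, this multiplies the genus~1 invariants by $(-1)^d$. They therefore vanish for odd $d$. For the fixed-point-free conjugation and odd $d$, the moduli space is empty by \cite[Lemma~2.5]{GZ3}.

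Since $N$ is odd, no $\mathbb T$-fixed point of $\PP^N$ is real. A real $\mathbb T$-fixed map thus cannot contract its core. All fixed loci lie in $\M^\star$, where $\mathbf e$ is the equivariant Euler class of $\cV$. Their contributions to the integral of any such extension are those of \cite[Theorem~4.6]{GZ3}.
\end{proof}

\end{document}
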